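\documentclass[12pt]{amsart}
\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{url,hyperref}

\newtheorem{definition}{Definition}[subsection]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{example}[definition]{Example}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\OG}{OG}
\DeclareMathOperator{\SO}{SO}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}

\title{Spinor coordinates and toric degenerations in $\OG(n,2n+1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen-Lian showed that the closure of a general torus orbit in $\OG(n,2n+1)$ degenerates to a union of $2^{n-1}$ Richardson varieties, and thereby computed its cohomology class. We give a short proof. We move a point of the orbit by one explicit matrix depending on a parameter, chosen so that a quadratic polynomial gives the orders of vanishing of the spinor coordinates. Completing the square locates the Richardson varieties in the limit, and a rounding argument in the hypercube shows that the limit is their reduced union.
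\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

An $r\times n$ complex matrix of rank $r$ determines a matroid, whose bases are the independent sets of $r$ columns. It also determines a subvariety $Z\subset\Gr(r,n)$: rescale the columns in all possible ways, and take the closure of the resulting set of row spans. For a general matrix, Berget-Fink \cite{bf} expressed the class of $Z$ as a sum of products of Schubert classes indexed by complementary partitions. Anderson-Tymoczko \cite{at} had found a similar formula on the flag variety. Lian \cite{lian} accounted for both formulas by degenerating the orbit closure to a union of Richardson varieties.

In type B, matroids are replaced by delta-matroids, and $\Gr(r,n)$ by the variety $\OG(n,2n+1)$ of maximal isotropic subspaces $\Lambda\subset\bC^{2n+1}$, with its action of $T=(\bC^*)^n$. Write $Z_\Lambda=\overline{T\cdot\Lambda}$. Our goal is a short proof of the two main theorems of Chen-Lian \cite{cl}. The notation is recalled in \S\ref{sec:prelim}.

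\begin{theorem}\label{thm:class}
Suppose that no spinor coordinate of $\Lambda\in\OG(n,2n+1)$ vanishes, as is the case for general $\Lambda$. Then
\begin{equation*}
[Z_\Lambda]=\sum_{I\subset[n-1]}\sigma_I\sigma_{I^c}\in H^{n(n-1)}(\OG(n,2n+1)).
\end{equation*}
The same holds $T$-equivariantly, with the two factors read as $[\Sigma^F_I]$ and $[\Sigma^{F'}_{I^c}]$.
\end{theorem}

The formula is a consequence of the following degeneration. Here $\gamma(t)\in\SO(2n+1)$, for $t\neq0$, is the explicit matrix \eqref{eq:gamma}. It does not depend on $\Lambda$, and $\gamma(1)$ is the identity.

\begin{theorem}\label{thm:degen}
Let $\Lambda$ be as in Theorem \ref{thm:class}. There are a Zariski open set $U\subset\bA^1$ containing $0$ and $1$, and a $T$-invariant closed subscheme $\cZ\subset\OG(n,2n+1)\times U$, flat over $U$, with fibers
\begin{equation*}
\cZ_t=Z_{\gamma(t)\Lambda}\quad(t\neq0),\qquad\qquad \cZ_0=\bigcup_{I\subset[n-1]}\Sigma_{I,I^c}.
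\end{equation*}
The scheme $\cZ_0$ is reduced, and the Richardson varieties $\Sigma_{I,I^c}$ are its distinct irreducible components. In particular, each has multiplicity 1 in this degeneration of $\cZ_1=Z_\Lambda$.
\end{theorem}

This is slightly sharper than the statement in \cite{cl}: one family replaces a sequence of degenerations, the special fiber is determined as a scheme, and the generality hypothesis is only that the delta-matroid of $\Lambda$ be uniform (Remark \ref{rem:delta}).

The proof has three steps. We index the spinor coordinates $p_y$ by lattice paths $y\in\bZ^n$.
\begin{enumerate}
\item Along the curve $\gamma(t)\Lambda$, the coordinate $p_y$ vanishes to order $h(y)=\sum_q\binom{y_q}{2}$ at $t=0$ (Lemma \ref{lem:orders}).
\item Translating the curve by the torus replaces $h(y)$ with $h(y-k)$. For suitable $k$, the translate converges to a point whose orbit is dense in $\Sigma_{I,I^c}$ (Proposition \ref{prop:components}).
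\item By rounding, every monomial in the $p_y$ has the same degree and weight as a monomial that is non-zero at one of these limit points. As a result, the equations of $\bigcup_I\Sigma_{I,I^c}$ extend to equations of $\cZ$ (\S\ref{sec:polytopes}).
\end{enumerate}
Beyond basic algebraic geometry, we use only the spinor embedding, the Bruhat decomposition, and the fact that Richardson varieties are integral of the expected dimension.

The proof in \cite{cl} descends a binary tree of degenerations, and needs a chart on a Richardson variety at each vertex. It then rules out further components by rank inequalities for delta-matroids, and computes multiplicities as lattice indices, in both cases through the theory of Chow quotients \cite{ksz}. None of this is needed here. In particular, step (3) excludes extra components, multiplicities and embedded points all at once.

The closest other work is that of Knutson--Sanchez--Sherman-Bennett \cite{kssb}. In any flag variety $G/B$, they degenerate Lusztig varieties, which include certain torus orbit closures, to reduced unions of Richardson varieties. They also show that the resulting subdivisions of permutahedra are regular in types A, B and C. Their construction is far more general than ours. It rests on a degeneration of double Schubert varieties in $G/B\times G/B$ and on the Cohen-Macaulay property of its special fiber. To obtain the degeneration theorem of \cite{cl} from it, one would still have to push it forward to $\OG(n,2n+1)$ and connect it to a general orbit closure.

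Our ingredients have precedents. That a height function governs the limit of a toric variety is the principle of \cite{ksz,sturmfels}; we prove the case we need directly. The use of torus translates to find limit components is as in \cite{lian,cl}. Products of root subgroups such as \eqref{eq:gamma} come from total positivity \cite{lusztig}, and Spacek-Wang \cite{sw} study the leading terms of minuscule coordinates on such products. The decomposition of the hypercube in \S\ref{sec:decomposition} is due to Chen-Sanchez-Veliz-Ying \cite{csvy}. Its description by integer parts of partial sums, also used in \cite{cl}, goes back to Stanley \cite{stanley}. The rounding in Lemma \ref{lem:rounding} is a form of the sorting of monomials in \cite[Chapter 14]{sturmfels} and \cite{lp}.

\subsection{Conventions}

\begin{itemize}
\item We fix $n\ge2$ and write $[n]=\{1,\ldots,n\}$. For $I\subset[n-1]$, we put $I^c=[n-1]\setminus I$.
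\item The standard basis of $\bR^n$ is $f_1,\ldots,f_n$, and $\one=f_1+\cdots+f_n$. Inequalities, minima, floors and ceilings of vectors are taken coordinatewise.
\item For $y\in\bR^n$, we set $y_0=0$. A \emph{path} is a vector $y\in\bZ^n$ with $y_q-y_{q-1}\in\{0,1\}$ for all $q\in[n]$.
\item Closures and unions carry the reduced structure. Fibers are scheme-theoretic.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}

Everything in this section is standard.

\subsection{Orthogonal Grassmannians}

As in \cite{cl}, give $\bC^{2n+1}$ a basis $e_1,\ldots,e_n,e_0,e_{\overline n},\ldots,e_{\overline1}$, and the symmetric form with $e_q\cdot e_{\overline q}=1$ for $q\in[n]$, with $e_0\cdot e_0=2$, and with all other pairings zero. The isotropic $n$-planes form an irreducible projective variety $\OG(n,2n+1)$ of dimension $\binom{n+1}{2}$, homogeneous under $\SO(2n+1)$.

An element of the maximal torus $T$ scales $e_q$ by $s_q$ and $e_{\overline q}$ by $s_q^{-1}$, and fixes $e_0$. We always identify $T$ with $(\bC^*)^n$ by means of the simple roots
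\begin{equation*}
z_1=s_1/s_2,\quad\ldots,\quad z_{n-1}=s_{n-1}/s_n,\quad z_n=s_n,
\end{equation*}
so that $z^y:=\prod_qz_q^{y_q}=\prod_qs_q^{y_q-y_{q-1}}$. As simple root vectors in $\mathfrak{so}(2n+1)$, we take
\begin{equation*}
E_q:\ e_{q+1}\mapsto e_q,\ \ e_{\overline q}\mapsto-e_{\overline{q+1}}\quad(q<n),\qquad\quad E_n:\ e_{\overline n}\mapsto e_0,\ \ e_0\mapsto-2e_n,
\end{equation*}
where unlisted basis vectors are sent to zero. The $T$-fixed points of $\OG(n,2n+1)$ are indexed by paths:
\begin{equation*}
L_y=\langle e_q:y_q>y_{q-1}\rangle\oplus\langle e_{\overline q}:y_q=y_{q-1}\rangle.
\end{equation*}

\subsection{Schubert and Richardson varieties}\label{sec:schubert}

Let $F,F'$ be the isotropic flags with $F_q=\langle e_1,\ldots,e_q\rangle$ and $F'_q=\langle e_{\overline1},\ldots,e_{\overline q}\rangle$. Their stabilizers are opposite Borel subgroups $B,B'\supset T$. For $I\subset[n-1]$, define
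\begin{equation*}
k_q(I)=|\{\lambda\in I:\lambda\ge n+1-q\}|,\qquad q\in[n].
\end{equation*}
Then $I\mapsto k(I)$ is a bijection from the subsets of $[n-1]$ to the paths $k$ with $k_1=0$, and
\begin{equation}\label{eq:complement}
k_q(I)+k_q(I^c)=q-1.
\end{equation}

The Schubert variety of $I=\{\lambda_1>\lambda_2>\cdots\}$ is the locus where $\dim(\Lambda\cap F_{n+1-\lambda_i})\ge i$ for all $i$. Equivalently,
\begin{equation*}
\Sigma_I^F=\{\Lambda:\dim(\Lambda\cap F_q)\ge k_q(I)\text{ for all }q\in[n]\}.
\end{equation*}
It has codimension $\sum_i\lambda_i$, and its class is written $\sigma_I$. Replacing $F$ with $F'$ gives $\Sigma_I^{F'}$, of the same class. The Richardson variety $\Sigma_{I,I'}=\Sigma_I^F\cap\Sigma_{I'}^{F'}$ is $T$-invariant. If non-empty, it is reduced and irreducible of the expected dimension (\cite{richardson}, \cite[\S1]{bl}), so its class is $[\Sigma_I^F][\Sigma_{I'}^{F'}]$, in both ordinary and equivariant cohomology. For $I'=I^c$, the expected dimension is $\binom{n+1}{2}-\binom n2=n$.

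\subsection{Spinor coordinates}

Let $V$ be the spin representation of $\mathfrak{so}(2n+1)$. In the coordinates dual to $s_1,\ldots,s_n$, its weights are $(\pm\frac12,\ldots,\pm\frac12)$, each of multiplicity 1. The group $\SO(2n+1)$ acts on the space of lines $\bP(V)$, and there is an equivariant closed embedding
\begin{equation*}
\OG(n,2n+1)\subset\bP(V)
\end{equation*}
taking $F_n$ to the highest weight line \cite[\S20.1, \S23.3]{fh}.

For each path $y$, choose a non-zero vector $v_y\in V$ of weight $(y_q-y_{q-1}-\frac12)_{q\in[n]}$. Applying the Weyl group to $F_n$ shows that $L_y=[v_y]$. The coordinates $p_y$ dual to this basis are the \emph{spinor coordinates}, and the \emph{support} of $\Lambda$ is the set of paths $y$ with $p_y(\Lambda)\neq0$. As $p_y(L_y)\neq0$, the support of a general $\Lambda$ contains every path.

The action of $T$ on $\bP(V)$ lifts to the linear action $z\cdot v_y=z^yv_y$. Moreover,
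\begin{equation}\label{eq:raising}
E_qv_y\in\bC^*v_{y+f_q}\ \text{ if $y+f_q$ is a path},\qquad E_qv_y=0\ \text{ otherwise}.
\end{equation}
This is clear from the weights, apart from the non-vanishing. That holds by $\mathfrak{sl}_2$-theory, since in the first case the weight of $v_y$ pairs to $-1$ with the $q$-th simple coroot. By \eqref{eq:raising}, we have $E_q^2=0$ on $V$, so $\exp(aE_q)$ lifts to the operator $1+aE_q$. We use these lifts throughout.

\begin{lemma}\label{lem:support}
The support of any $\Lambda\in\OG(n,2n+1)$ contains paths $y,y'$ such that $\dim(\Lambda\cap F_q)=y_q$ and $\dim(\Lambda\cap F'_q)=q-y'_q$ for all $q\in[n]$.
\end{lemma}

\begin{proof}
By the Bruhat decomposition, $\Lambda=bL_y$ for some $b\in B$ and some path $y$. Since $b$ preserves $F$, we have $\dim(\Lambda\cap F_q)=\dim(L_y\cap F_q)=y_q$. Since $b$ acts on $\bP(V)$ by an invertible matrix which is triangular in the weight basis, we have $p_y(\Lambda)\neq0$. The same argument with $B'$ produces $y'$.
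\end{proof}

\section{Degenerations of torus orbits}\label{sec:degen}

\subsection{Overview and example}

Put $N=n^3$ and $\tau(t)=(t^N,\ldots,t^N)\in T$. Define elements of $\SO(2n+1)$ by
\begin{equation}\label{eq:gamma}
\begin{aligned}
u(a)&=\exp(aE_1)\exp(aE_2)\cdots\exp(aE_n),\\
g(t)&=u(t^{n-1})\cdots u(t)\,u(1),\\
\gamma(t)&=g(t)\,\tau(t)\,g(1)^{-1}.
\end{aligned}
\end{equation}
We will follow the orbit closure of $\Lambda(t):=\gamma(t)\Lambda$ as $t\to0$. The limit is determined by the factor $g(t)$. The other two factors only arrange that $\Lambda(t)$ passes through $\Lambda$ at $t=1$, while agreeing with $g(t)L_0$ to high order at $t=0$.

\begin{example}
Let $n=2$, so that $\OG(2,5)=\bP^3$, with coordinates $p_{00},p_{01},p_{11},p_{12}$. Scale the basis so that the constants in \eqref{eq:raising} are 1, and take $\Lambda=g(1)L_0=[1:2:3:1]$. Then
\begin{equation*}
\Lambda(t)=g(t)L_0=[1:1+t:1+t+t^2:t],
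\end{equation*}
and for general $t$, its orbit closure is the quadric
\begin{equation*}
(1+t)(1+t+t^2)\,p_{00}p_{12}-t\,p_{01}p_{11}=0.
\end{equation*}
At $t=0$, the quadric breaks into the planes $\Sigma_{\emptyset,\{1\}}=\{p_{12}=0\}$ and $\Sigma_{\{1\},\emptyset}=\{p_{00}=0\}$. These are the orbit closures of
\begin{equation*}
\lim_{t\to0}\Lambda(t)=[1:1:1:0]\qquad\text{and}\qquad\lim_{t\to0}\,(1,t^{-1})\cdot\Lambda(t)=[0:1:1:1].
\end{equation*}
\end{example}

\subsection{The degeneration in general}

From now on, fix $\Lambda=[v]$ with $p_y(v)\neq0$ for every path $y$, normalized so that $p_0(v)=1$. The point $\Lambda(t)$ is represented by the vector $v(t):=g(t)\tau(t)g(1)^{-1}v$, whose coordinates are polynomials in $t$. For $y\in\bZ^n$, set
\begin{equation*}
h(y)=\sum_{q=1}^n\frac{y_q(y_q-1)}{2}.
\end{equation*}
This is a non-negative integer, and is zero exactly when $y\in\{0,1\}^n$.

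\begin{lemma}\label{lem:orders}
We have $v(t)=\sum_yt^{h(y)}c_y(t)\,v_y$, for polynomials $c_y$ with $c_y(0)\neq0$.
\end{lemma}

\begin{proof}
By \eqref{eq:raising}, the operator $g(1)^{-1}$ does not change the coefficient of $v_0$. Hence $\tau(t)g(1)^{-1}v\equiv v_0$ and $v(t)\equiv g(t)v_0$ modulo $t^N$. As $h(y)<N$ for every path $y$, it is enough to show that $p_y(g(t)v_0)$ vanishes to order exactly $h(y)$.

Expand $g(t)v_0$, using $u(t^r)=(1+t^rE_1)\cdots(1+t^rE_n)$. A term of the expansion is specified by sets $R_1,\ldots,R_n\subset\{0,\ldots,n-1\}$, where $r\in R_q$ if $t^rE_q$ is chosen in $u(t^r)$. The term can contribute to $p_y$ only if $|R_q|=y_q$ for all $q$. Its degree in $t$ is then
\begin{equation*}
\sum_q\sum_{r\in R_q}r\ \ge\ \sum_q\bigl(0+1+\cdots+(y_q-1)\bigr)=h(y),
\end{equation*}
with equality for exactly one term, namely that with $R_q=\{r:r<y_q\}$ for all $q$.

It remains to see that this term is non-zero. For $r\ge y_n$, it chooses no $E_q$ in $u(t^r)$. For $r<y_n$, it applies $E_n,E_{n-1},\ldots,E_m$ in this order, where $m$ is the first index with $y_m>r$. The path $\min(y,r\one)$ has the constant value $r$ in positions $m-1,\ldots,n$. Adding $f_n,f_{n-1},\ldots,f_m$ to it one at a time therefore gives a path at each stage, and ends at $\min(y,(r+1)\one)$. Doing this for $r=0,1,\ldots,y_n-1$ leads from $0$ to $y$ through paths, so the term is non-zero by \eqref{eq:raising}.
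\end{proof}

Let $U\subset\bA^1$ be the open set on which no $c_y$ vanishes. It contains $0$ by the lemma, and it contains $1$ because $v(1)=v$. Write $U^*=U\setminus\{0\}$.

\begin{definition}
Let $\cZ\subset\OG(n,2n+1)\times U$ be the closure of $\{(z\cdot\Lambda(t),t):z\in T,\ t\in U^*\}$.
\end{definition}

The scheme $\cZ$ is $T$-invariant. It is integral and dominates the smooth curve $U$, so it is flat over $U$. Dividing each coordinate $p_y$ by $p_y(v(t))$ defines a $T$-equivariant automorphism of $\bP(V)\times U^*$, which carries $\cZ|_{U^*}$ to the constant family $\overline{T\cdot[1:\cdots:1]}\times U^*$. Therefore,
\begin{equation}\label{eq:fibers}
\cZ_t=Z_{\Lambda(t)}\quad\text{for all }t\in U^*.
\end{equation}

We now produce points of $\cZ_0$. Let $I\subset[n-1]$, and write $k=k(I)$. The identity $h(y-k)=h(y)-\sum_qk_qy_q+h(-k)$ gives
\begin{equation*}
v^I(t):=t^{h(-k)}\,(t^{-k_1},\ldots,t^{-k_n})\cdot v(t)=\sum_yt^{h(y-k)}c_y(t)\,v_y.
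\end{equation*}
For $t\in U^*$, this vector represents a point of $T\cdot\Lambda(t)$. It is polynomial in $t$, and for every path $y$,
\begin{equation}\label{eq:limit_support}
p_y(v^I(0))\neq0\quad\Longleftrightarrow\quad k\le y\le k+\one.
\end{equation}
In particular, $v^I(0)\neq0$. Since $\cZ$ is closed in $\bP(V)\times U$, the point $\Lambda_I:=[v^I(0)]$ lies in $\cZ_0\subset\OG(n,2n+1)$.

\begin{proposition}\label{prop:components}
We have $Z_{\Lambda_I}=\Sigma_{I,I^c}$. These $n$-dimensional varieties are pairwise distinct, and are contained in $\cZ_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:support}, together with \eqref{eq:limit_support} and \eqref{eq:complement}, we have
\begin{equation*}
\dim(\Lambda_I\cap F_q)\ge k_q(I),\qquad\dim(\Lambda_I\cap F'_q)\ge q-(k_q(I)+1)=k_q(I^c).
\end{equation*}
Thus $\Lambda_I\in\Sigma_{I,I^c}$. This variety is $T$-invariant and irreducible of dimension $n$, so it equals $Z_{\Lambda_I}$ as soon as the stabilizer of $\Lambda_I$ in $T$ is trivial.

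Suppose that $z$ fixes $\Lambda_I$. Then $z^{y-k}=1$ for every path $y$ with $k\le y\le k+\one$. As $k_1=0$, we may take $y=k+\one$, so $z_1\cdots z_n=1$. For $2\le m\le n$, we may take $y=k+f_m+\cdots+f_n$ if $k_m=k_{m-1}$, and $y=k+f_1+\cdots+f_{m-1}$ otherwise. In either case, it follows that $z_m\cdots z_n=1$. Hence $z$ is the identity.

Finally, $k(I)$ is the least path $y$ for which $p_y$ is not identically zero on $Z_{\Lambda_I}$, so $Z_{\Lambda_I}$ determines $I$. It lies in $\cZ_0$ because $\cZ_0$ is closed and $T$-invariant.
\end{proof}

\section{Moment polytopes}\label{sec:polytopes}

\subsection{The polyhedral decomposition}\label{sec:decomposition}

Define polytopes
\begin{align*}
\cP&=\{y\in\bR^n:0\le y_q-y_{q-1}\le1\text{ for all }q\in[n]\},\\
\cP_I&=\{y\in\cP:k(I)\le y\le k(I)+\one\},\qquad I\subset[n-1].
\end{align*}
The lattice points of $\cP$ are the paths. By \eqref{eq:limit_support}, those of $\cP_I$ form the support of $\Lambda_I$.

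\begin{lemma}\label{lem:rounding}
The polytopes $\cP_I$ cover $\cP$. Furthermore, for every integer $d\ge1$, each lattice point $Y\in d\cP_I$ is a sum of $d$ paths in $\cP_I$.
\end{lemma}

\begin{proof}
If $0\le b-a\le1$, then $\lfloor b\rfloor-\lfloor a\rfloor$ and $\lceil b\rceil-\lceil a\rceil$ lie in $\{0,1\}$. Given $y\in\cP$, put $k=\lfloor y\rfloor$ if $y_1<1$, and $k=\lceil y\rceil-\one$ if $y_1=1$. Then $k$ is a path with $k_1=0$ and $k\le y\le k+\one$. This proves the first claim.

For the second, write
\begin{equation*}
Y=\sum_{j=0}^{d-1}\left\lfloor\frac{Y+j\one}{d}\right\rfloor.
\end{equation*}
Each summand is a path, by the same observation. It lies between $\lfloor Y/d\rfloor$ and $\lceil Y/d\rceil$, and hence between $k(I)$ and $k(I)+\one$.
\end{proof}

\begin{remark}\label{rem:delta}
Although we do not need it, this also recovers the polyhedral picture of \cite{cl}. Up to a non-zero constant, $p_y^2$ is the Pl\"ucker coordinate indexed by the basis vectors of $L_y$, so the support of a subspace is its delta-matroid. By Lemma \ref{lem:rounding}, the rational polytope $\cP_I$ is the convex hull of the support of $\Lambda_I$. In the coordinates $x_q=y_q-y_{q-1}$, the polytope $\cP$ becomes $[0,1]^n$, and $\cP_I$ becomes the base polytope of the delta-matroid of $\Lambda_I$, that is, the suitably normalized moment polytope of $\Sigma_{I,I^c}$. These are the pieces into which the hyperplanes $x_1+\cdots+x_q\in\bZ$ cut the hypercube, as in \cite{csvy}.
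\end{remark}

\subsection{Multiplicity 1}

Say that a form of degree $d$ in the spinor coordinates has \emph{weight} $Y\in\bZ^n$ if each of its monomials $p_{y^1}\cdots p_{y^d}$ satisfies $y^1+\cdots+y^d=Y$. Such a form $\phi$ satisfies $\phi(z\cdot w)=z^Y\phi(w)$ for $z\in T$ and $w\in V$. Thus, if it vanishes at a point, then it vanishes on the $T$-orbit of that point.

\begin{proof}[Proof of Theorem \ref{thm:degen}]
Let $W=\bigcup_I\Sigma_{I,I^c}$, with its reduced structure. By Proposition \ref{prop:components}, the $\Sigma_{I,I^c}$ are the distinct components of $W$, and $W\subset\cZ_0$. In view of \eqref{eq:fibers}, it remains only to show that every form in the homogeneous ideal of $W\subset\bP(V)$ vanishes on the scheme $\cZ_0$. This ideal is $T$-invariant, so it suffices to treat a non-zero form $\phi$ in it of some degree $d\ge1$ and some weight $Y$.

Being a sum of $d$ paths, $Y$ lies in $d\cP$. By Lemma \ref{lem:rounding}, there are a subset $I$ and paths $y^1,\ldots,y^d\in\cP_I$ with sum $Y$. The monomial $M=p_{y^1}\cdots p_{y^d}$ has $M(v^I(0))\neq0$ by \eqref{eq:limit_support}, whereas $\phi(v^I(0))=0$ because $\Lambda_I\in W$. Consider
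\begin{equation*}
\phi_t:=M(v^I(t))\,\phi-\phi(v^I(t))\,M,
\end{equation*}
a form of degree $d$ and weight $Y$ with coefficients in $\bC[t]$. For each $t\in U^*$, it vanishes at $v^I(t)$, and so on the whole orbit $T\cdot\Lambda(t)$. It therefore vanishes on the reduced scheme $\cZ$, in which these orbits are dense. Setting $t=0$, we find that $\phi_0=M(v^I(0))\,\phi$ vanishes on the scheme $\cZ_0$, and hence so does $\phi$. Thus $\cZ_0=W$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:class}]
The $T$-invariant flat family $\cZ$ gives a $T$-equivariant rational equivalence between $\cZ_1$ and $\cZ_0$. By Theorem \ref{thm:degen} and \S\ref{sec:schubert}, we obtain
\begin{equation*}
[Z_\Lambda]=[\cZ_0]=\sum_{I\subset[n-1]}[\Sigma_{I,I^c}]=\sum_{I\subset[n-1]}[\Sigma_I^F][\Sigma_{I^c}^{F'}],
\end{equation*}
in both ordinary and equivariant cohomology.
\end{proof}

\end{document}
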